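\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\hf}{\widehat f}
\newcommand{\hT}{\widehat T}
\newcommand{\hM}{\widehat M}
\newcommand{\hm}{\widehat m}
\newcommand{\tm}{\widetilde m}
\newcommand{\ha}{\widehat a}
\newcommand{\hp}{\widehat p}
\newcommand{\hs}{\widehat\sigma}
\newcommand{\hU}{\widehat\Upsilon}
\newcommand{\ul}{\underline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the oracle bound for adaptive\\
non-parametric instrumental regression under dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

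\begin{abstract}
Asin and Johannes (2016) state a non-asymptotic oracle bound for a thresholded
least squares estimator of a structural function, with a dimension chosen from
the data. They treat independent and absolutely regular samples. We give one
short proof for both cases. It rests on a single deviation inequality, which we
derive from $e^x\le1+x+x^2$, and it uses neither Talagrand's inequality nor a
coupling construction. The proof also removes a growth condition on the operator
and two remainder terms. As a result the fully data-driven bound holds for mixing
coefficients of order $k^{-3}$, where previously an exponent above $23$ was
needed. The printed selection rule requires two corrections: the contrast must be
replaced by its positive part, and the penalty must carry a constant of the basis
which the original proof already uses. We show by examples that the bound is
false if either correction is omitted.
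\end{abstract}

{\footnotesize\noindent\emph{Keywords:} Instrumental variable, oracle inequality,
mixing, Fuk--Nagaev inequality, adaptation.\\
\emph{JEL codes:} C14, C26.}

\section{Introduction}
Let a response $Y$, a regressor $Z$ and an instrument $W$ be linked by
\begin{equation}\label{model}
Y=f(Z)+U,\qquad \E(U\mid W)=0,
\end{equation}
where $\E(U\mid Z)$ need not vanish. The task is to recover the structural
function $f$ from $n$ observations, which may be serially dependent, without
knowing its smoothness or the strength of the instrument.

The model was studied by Newey and Powell (2003), and minimax rates were found by
Hall and Horowitz (2005) and Chen and Reiss (2011). Johannes and Schwarz (2010)
attain these rates with a thresholded least squares estimator. They choose its
dimension from the data when the eigenfunctions of the conditional expectation
operator are known. Breunig and Johannes (2016) treat linear functionals of $f$.
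Asin and Johannes (2016), henceforth AJ, dispense with both known eigenfunctions
and independence. They use the version of the method of Goldenshluger and Lepski
(2011) due to Comte and Johannes (2012). Their main result is an oracle bound for
the mean integrated squared error (Theorems 3.1 and 3.2; all our references are
to the arXiv text). Their proof, the only one we know, combines two forms of
Talagrand's inequality, a coupling, four lemmas on mixing sequences and six kinds
of exceptional event. It is carried out separately for independent and for
dependent data.

Our argument has three ingredients. First, expanding the squared norm of a sum of
vectors up to a stopping time reduces its tail to that of a scalar sum. With
blocks whose length follows the level of the deviation, this gives one inequality
that controls every random quantity in the problem. Second, the rule admits a
dimension only if the smallest singular value of an empirical matrix exceeds a
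threshold. Singular values are Lipschitz, so on a single event all empirical
quantities are close to their theoretical versions. Third, the covariances at
non-zero lags are negligible in high dimension, so one penalty serves for
independent and dependent data.

As printed, the theorems of AJ are false, for two reasons explained in
Section~\ref{s:corr}. What we prove is their statement with the positive part of
the contrast and with the penalty constant used in their own proofs. Subject to
these two corrections, both of which we show to be necessary, our hypotheses are
weaker and our bound has fewer terms.

The proof is self-contained, but its devices have a history. One-sided truncation
is due to Fuk and Nagaev (1971). Einmahl and Li (2008) obtain an inequality of the
type of Lemma~\ref{l:ind} in Banach spaces from Talagrand-type concentration.
Reductions of vector sums to scalar martingales appear in Pinelis (1994) and in
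Rakhlin and Sridharan (2017). Level-dependent blocks are taken from Rio (2017,
Chapter~6), and the comparison of blocks in total variation from Yu (1994). The
use of joint densities to control short lags follows Bosq (1998) and AJ. The
deterministic step in Appendix~\ref{a:main} is the usual Goldenshluger--Lepski
argument.

Section~\ref{s:meth} describes the estimator. Section~\ref{s:ora} states the
oracle bounds and the counterexamples, and Section~\ref{s:mm} deduces minimax
rates. The whole proof of the oracle bound is in Appendices
\ref{a:not}--\ref{a:main}. Appendix~\ref{a:ex} contains the counterexamples and is
not needed for it.

\section{Assumptions and methodology}\label{s:meth}
\paragraph{Basic model assumptions}
We observe $(Y_i,Z_i,W_i)$, $1\le i\le n$, each distributed as $(Y,Z,W)$ in
\eqref{model}. Write $U=\eps+\mu(Z,W)$ with $\mu(Z,W)=\E(U\mid Z,W)$.

\begin{ass}\label{A1}
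The process $(Z_i,W_i)_{i\in\mathbb Z}$ is strictly stationary, and $Z$ and $W$
are uniform on $[0,1]$. The errors $\eps_i$ are i.i.d.\ and independent of this
process, with $\sigma^2:=\E\eps^2>0$ and $\E\eps^{12}<\infty$.
\end{ass}

\paragraph{Matrix and operator notations}
Let $(u_j)$ and $(v_j)$ be orthonormal bases of $L^2[0,1]$, and put
$u_{\ul m}=(u_1,\dots,u_m)^t$ and $v_{\ul m}=(v_1,\dots,v_m)^t$. We identify a
function in the span of $u_1,\dots,u_m$ with its coefficient vector. We write
$\|\cdot\|$ for the $L^2$ and Euclidean norms, $\|\cdot\|_s$ for the spectral norm
and $\|\cdot\|_F$ for the Frobenius norm.

\begin{ass}\label{A2}
For some $\tau\ge1$ and all $m$, the functions $\sum_{j\le m}u_j^2$ and
$\sum_{j\le m}v_j^2$ are bounded by $\tau^2m$.
\end{ass}

Set $T_m=\E[v_{\ul m}(W)u_{\ul m}(Z)^t]$ and $g_m=\E[Yv_{\ul m}(W)]$, and define
\[
f_m=T_m^{-1}g_m,\qquad a_m=\|T_m^{-1}\|_s^2,\qquad b_m=\sup_{k\ge m}\|f_k-f\|.
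\]

\begin{ass}\label{A3}
Every $T_m$ is invertible. There are finite constants $\Gamma_2,\Gamma_\infty$ with
\[
\E\mu^2(Z,W)\vee\|f\|^2\vee\sup_m\|f_m\|^2\le\Gamma_2,\qquad
\|\mu\|_\infty+\|f\|_\infty+\sup_m\|f-f_m\|_\infty\le\Gamma_\infty.
\]
\end{ass}

\paragraph{Thresholded least squares estimator}
Let $\hT_m$, $\widehat g_m$ and $\hs_Y^2$ be the sample means corresponding to
$T_m$, $g_m$ and $\sigma_Y^2:=\E Y^2$. Put $\ha_m=\|\hT_m^{-1}\|_s^2$, with
$\ha_m=\infty$ if $\hT_m$ is singular. The estimator is
$\hf_m=\hT_m^{-1}\widehat g_m$ if $\ha_m\le n$, and $\hf_m=0$ otherwise.

\paragraph{Data-driven dimension selection}
For a positive sequence $x=(x_k)$ let
\[
\Delta_m(x)=\max_{k\le m}x_k,\qquad
\Lambda_m(x)=\max_{k\le m}\frac{\log(x_k\vee(k+2))}{\log(k+2)},\qquad
\delta_m(x)=m\Delta_m(x)\Lambda_m(x).
\]
Put $N=\lfloor n^{1/4}\rfloor$ and
$\alpha_n=n^{1-1/\log(2+\log n)}/(1+\log n)$. Let $M_n(x)$ be the largest $m\le N$
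such that $k^2x_k\le\alpha_n$ for all $2\le k\le m$. We write
$\Delta_m,\Lambda_m,\delta_m$ when $x=a$, and add a hat when $x=\ha$. Further,
\[
M^-=M_n(4a),\qquad \hM=M_n(\ha),\qquad M^+=M_n(a/4),
\]
\[
\sigma_m^2=2\Big(\sigma_Y^2+\max_{k\le m}\|f_k\|^2\Big),\qquad
\hs_m^2=2\Big(\hs_Y^2+\max_{k\le m}\|\hf_k\|^2\Big).
\]
Given $\kappa>0$, the penalty and the contrast are
\begin{equation}\label{rule}
\hp_m=11\kappa\,\hs_m^2\,\widehat\delta_m/n,\qquad
\hU_m=\max_{m\le k\le\hM}\big(\|\hf_k-\hf_m\|^2-\hp_k\big)_+ .
\end{equation}
The selected dimension $\hm$ is the smallest minimiser of $\hU_m+\hp_m$ over
$1\le m\le\hM$. If $\ha_1=\infty$ we set $\hm=1$.

Apart from the positive part, these are the definitions of AJ. We have removed
three evident misprints: a missing $1/n$ in $\hs_m^2$, a missing square in the
threshold, and the index inside the supremum defining $b_m$.

\section{Non-asymptotic oracle risk bound}\label{s:ora}
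The benchmark is
$\mathcal R_n=\min_{1\le m\le M^-}[\,b_m^2\vee\delta_m/n\,]$. The letters $c,C$
denote positive numerical constants.

\subsection{Independent observations}
\begin{theo}\label{t:iid}
Let the sample be i.i.d., let Assumptions \ref{A1}--\ref{A3} hold, and let
$3\tau^2\le\kappa\le144\tau^2$. There is a constant $\Sigma$ such that for all
$n\ge1$
\[
\E\|\hf_{\hm}-f\|^2\le C\tau^2(1+\sigma^2+\Gamma_2)\{\mathcal R_n+\Sigma/n\}.
\]
\end{theo}

This is the corrected Theorem 3.1 of AJ. It does not need their bounded density of
$(Z,W)$, nor their condition
\begin{equation}\label{growth}
(\log n)(M^++1)^2\Delta_{M^++1}=o(n).
\end{equation}
It is a special case of Theorem~\ref{t:dep} below, where $\Sigma$ is described.

\subsection{Dependent observations}
Write $d_{TV}(P,Q)=\sup_A|P(A)-Q(A)|$. The mixing coefficient $\beta_l$ is the
$d_{TV}$-distance between the joint law of $(Z_i,W_i)_{i\le0}$ and
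$(Z_i,W_i)_{i\ge l}$ and the product of their laws. Let $\nu_l$ be the joint law of
$(Z_0,W_0)$ and $(Z_l,W_l)$ minus the product of their laws. The measure $|\nu_l|$
has mass at most $2\beta_l$.

\begin{ass}\label{A4}
For some $B<\infty$ and all $l\ge1$, we have $\beta_l\le Bl^{-3}$, and $\nu_l$ has
a Lebesgue density.
\end{ass}

For independent data this holds with $B=0$ and $\nu_l=0$. It also follows from the
hypotheses of AJ. They assume the existence of joint densities and
$\mathfrak B:=\sum_{l\ge0}(l+1)^2\beta_l<\infty$, and monotonicity of $(\beta_l)$
then gives $\beta_l\le3\mathfrak Bl^{-3}$.

\begin{theo}\label{t:dep}
Under Assumptions \ref{A1}--\ref{A4} there is a constant $\Sigma$ such that for all
$\kappa\ge3\tau^2$ and all $n\ge1$
\[
\E\|\hf_{\hm}-f\|^2\le
\min_{1\le m\le M^-}\Big\{75\,b_m^2+158\,\kappa\,\sigma_m^2\,\frac{\delta_m}{n}\Big\}
+\frac{\Sigma}{n}.
\]
\end{theo}

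The proof gives $\Sigma=K(n_0^2+k_0^2\Delta_{k_0})$. Here $K$ depends only on
$\tau,\sigma,\E\eps^{12},\Gamma_\infty$ and $B$. The integer $n_0$ depends in
addition on an upper bound for $a_1$, and $k_0$ on the null sequence
\eqref{omega}, which vanishes for independent data. This is not the expression
displayed by AJ. Like theirs, it is free of $n$ and involves $f$ only through
$\Gamma_\infty$.

Since $\sigma_m^2\le2\sigma^2+10\Gamma_2$, Theorem~\ref{t:dep} implies
Theorem~\ref{t:iid} and also the following statement.

\begin{coro}\label{c:dep}
Let Assumptions \ref{A1}--\ref{A4} hold with $\mathfrak B<\infty$, and put
$\varpi=1+(\Gamma_\infty/\sigma)^2\mathfrak B$. If
$3\tau^2\le\kappa\le2304\,\varpi\tau^2$, then for all $n\ge1$
\[
\E\|\hf_{\hm}-f\|^2\le
C\tau^2(1+\sigma^2+\Gamma_2)\,\varpi\,\{\mathcal R_n+\Sigma/n\}.
\]
\end{coro}

This contains the corrected Theorem 3.2 and Corollary 3.3 of AJ, in which
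$\kappa/\tau^2$ lies between $1728$ and $2304\,\varpi$. Their remainder includes
the further terms $n^2\exp(-n^{1/6}/(100q))$ and $n^3q^{-1}\beta_{q+1}$ for a block
length $q$. To make these of order $1/n$ when $\beta_l\asymp l^{-s}$, they need
$s>23$, whereas Theorem~\ref{t:dep} allows $s=3$. Moreover, a known value of
$\kappa$ is valid for every $n$, whether or not the oracle dimension diverges.

\subsection{The two corrections}\label{s:corr}
AJ define the contrast without the positive part. Let $\tm$ denote the dimension
selected in this way. Their criterion is non-negative (take $k=m$) and vanishes at
$m=\hM$. It therefore vanishes at $\tm$, so that
\begin{equation}\label{printed}
\|\hf_{\tm+1}-\hf_{\tm}\|^2\le\hp_{\tm+1}-\hp_{\tm}\qquad\text{if }\tm<\hM .
\end{equation}
Thus $\tm$ is governed by the increments of the penalty and not by its size. The
gap enters through Lemma 2.1 of Comte and Johannes (2012), which AJ cite. The
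first display in the proof of that lemma is justified when the contrasts are
non-negative, but not in general.

The second correction concerns $\kappa$. AJ state $\kappa=144$ for independent
data but compute with $144\tau^2$ in their proof, and likewise for dependent data.
Our theorems cover the value $144$ itself whenever $\tau^2\le48$, for instance for
the trigonometric, Haar and Walsh bases.

\begin{prop}\label{p:ex}
Fix $\kappa>0$. There are i.i.d.\ models satisfying all hypotheses of Theorem~3.1
of AJ, including \eqref{growth}, with the following properties.
\begin{itemize}
\item[(a)] In the first, $\tau=1$ and $\mathcal R_n=O(n^{-2/9})$, but
$n^{2/9}\,\E\|\hf_{\tm}-f\|^2\to\infty$.
\item[(b)] In the second, $\tau$ is large in terms of $\kappa$ and
$\mathcal R_n=1/n$, but $n\,\E\|\hf_{\hm}-f\|^2\to\infty$.
\end{itemize}
\end{prop}

\section{Minimax optimality of the data-driven estimator}\label{s:mm}
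The form of $\Sigma$ makes a separate proof for maximal risks unnecessary.

\begin{coro}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A4} hold, let $\kappa\ge3\tau^2$, and
suppose that $a_m\le D^2\mathfrak t_m$ for all $m$, where $D\ge1$. Let
$\mathcal F$ be a class of structural functions that satisfy Assumption~\ref{A3}
with common constants, and $b_m^2\le r\,\mathfrak f_m$ for all $m$. Then for some
$\Sigma$ and all $n\ge1$
\[
\sup_{f\in\mathcal F}\E\|\hf_{\hm}-f\|^2\le
C\{r+\kappa D^4(\sigma^2+\Gamma_2)\}
\min_{m\le M_n(4D^2\mathfrak t)}
\Big[\mathfrak f_m\vee\frac{\delta_m(\mathfrak t)}{n}\Big]+\frac{\Sigma}{n}.
\]
\end{coro}

Indeed, $M^-\ge M_n(4D^2\mathfrak t)$ and
$\delta_m\le D^2(1+2\log D)\,\delta_m(\mathfrak t)\le D^4\delta_m(\mathfrak t)$,
so Theorem~\ref{t:dep} applies. AJ verify these hypotheses for their ellipsoids
and link conditions in their Section 4.1.

\paragraph{Illustration}
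Let $\mathfrak f_m=m^{-2p}$ with $p>1$. If $\mathfrak t_m=m^{2d}$ with $d>1/2$, the
choice $m\asymp n^{1/(2p+2d+1)}$ gives the rate $n^{-2p/(2p+2d+1)}$. If
$\mathfrak t_m=\exp(m^{2d}-1)$ with $d>0$, the choice
$m=\lfloor(\frac12\log n)^{1/(2d)}\rfloor$ gives $(\log n)^{-p/d}$. These are the
minimax rates for independent data (Chen and Reiss, 2011).

\appendix
\section*{Appendix: Proofs}
\section{Notations}\label{a:not}
The letter $K$ denotes constants depending only on
$\tau,\sigma,\E\eps^{12},\Gamma_\infty$ and $B$. The values of $c,C,K$ may vary
between occurrences. About $\alpha_n$ we use only that $\alpha_n\le n$, that
$\alpha_n\to\infty$, and that $\alpha_n(\log n)^p=o(n)$ for every $p$. Put
\[
\ell_n=(\log n)^5,\qquad \rho_n=(\ell_n\alpha_n/n)^{1/2}\to0 .
\]
Choose $n_0\ge3$ such that $\alpha_n\ge1\vee4a_1$ and $\rho_n\le1/4$ for
$n\ge n_0$. We shall enlarge $n_0$ twice, depending only on the parameters of $K$.

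Let $r_k=\mu+f-f_k$. Note that $\|r_k\|_\infty\le\Gamma_\infty$,
$\|f_k\|\le\Gamma_\infty$ and $2\sigma^2\le\sigma_k^2\le K$. Put $\Xi_k=\hT_k-T_k$
and
\[
V_k=\widehat g_k-\hT_kf_k=\frac1n\sum_{i=1}^n\{\eps_i+r_k(Z_i,W_i)\}\,v_{\ul k}(W_i).
\]
Then
\begin{equation}\label{err}
\hf_k-f_k=\hT_k^{-1}V_k\qquad\text{whenever }\ha_k\le n .
\end{equation}
All randomness will be controlled through the two variables
\begin{align*}
R&=n\max\Big\{(\hs_Y^2-\sigma_Y^2)^2,\ \max_{k\le N}k^{-2}\|V_k\|^2,\
\max_{k\le N}k^{-2}\|\Xi_k\|_F^2\Big\},\\
\Theta&=\max_{k\le M^+}a_k\big(\|V_k\|^2-8\tau^2\sigma_k^2k\Lambda_k/n\big)_+
\end{align*}
and the event $\Omega=\{R\le\ell_n\}$.

Consider the following functions of $(e,z,w)$, the last with the Frobenius norm:
\[
\zeta^Y=(e+\mu+f)^2-\sigma_Y^2,\qquad
\zeta^V_k=k^{-1/2}(e+r_k)\,v_{\ul k},\qquad
\zeta^\Xi_k=k^{-1}\big(v_{\ul k}u_{\ul k}^t-T_k\big).
\]
Each has mean zero at $(\eps,Z,W)$. Each is bounded in norm by one fixed function
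$\eta(e)=K(1+e^2)\ge1$, which satisfies $\E\eta(\eps)^6\le K$. We call a function
$\zeta$ with values in a Euclidean space \emph{dominated} if it has these two
properties. We then write
\[
\zeta_i=\zeta(\eps_i,Z_i,W_i),\qquad S_j=\zeta_1+\dots+\zeta_j,\qquad
Q(\zeta)=\|S_n\|^2/n .
\]
In particular,
\begin{equation}\label{Q}
Q(\zeta^Y)=n(\hs_Y^2-\sigma_Y^2)^2,\qquad Q(\zeta_k^V)=n\|V_k\|^2/k,\qquad
Q(\zeta_k^\Xi)=n\|\Xi_k\|_F^2/k^2 .
\end{equation}

\section{Preliminary results}\label{a:pre}
\begin{lem}\label{l:ind}
Let $X_1,\dots,X_p$ be independent centred random vectors, and let $x>0$ and
$\lambda\ge1$. Suppose that $\sum_l\E\|X_l\|^2\le x^2/2$ and
$\sum_l\sup_{\|t\|\le1}\E\langle t,X_l\rangle^2\le x^2/(128\lambda)$. Then
\[
P\Big(\Big\|\sum_lX_l\Big\|>x\Big)\le2e^{-\lambda}
+\sum_lP\Big(\|X_l\|>\frac{x}{12\lambda}\Big).
\]
\end{lem}
\begin{proof}
By scaling take $x=1$, and put $y=1/(12\lambda)$. Let $t_l=X_1+\dots+X_{l-1}$ if
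none of the first $l-1$ partial sums has norm above $1$, and $t_l=0$ otherwise.
Then $t_l$ is a function of $X_1,\dots,X_{l-1}$, and $\|t_l\|\le1$. If
$\|\sum_lX_l\|>1$, expand the squared norm of the first partial sum outside the
unit ball. This gives $\sum_l\{\|X_l\|^2+2\langle t_l,X_l\rangle\}>1$. If also
$\max_l\|X_l\|\le y$, then $\sum_lD_l>1$, where
\[
D_l=(\|X_l\|^2\wedge y^2)+2(\langle t_l,X_l\rangle\wedge y)\le3y=1/(4\lambda).
\]
Write $\E_l$ for expectation given $X_1,\dots,X_{l-1}$. Truncation from above can
only lower a mean, so
\[
\E_lD_l\le\E\|X_l\|^2,\qquad
\E_lD_l^2\le2y^2\,\E\|X_l\|^2+8\sup_{\|t\|\le1}\E\langle t,X_l\rangle^2 .
\]
Using $e^z\le1+z+z^2$ for $z\le1$ and conditioning successively, we obtain
\[
\E\exp\Big(4\lambda\sum_lD_l\Big)\le
\exp\Big\{2\lambda+16\lambda^2\Big(y^2+\frac1{16\lambda}\Big)\Big\}
=e^{3\lambda+1/9}.
\]
By Markov's inequality, $P(\sum_lD_l>1)\le2e^{-\lambda}$.
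\end{proof}

\begin{lem}\label{l:dev}
Let $\zeta$ be dominated, and let $H>0$ and $\lambda\ge1$. Suppose that
\begin{equation}\label{hyp}
\E\|S_j\|^2\le jH\quad\text{and}\quad
\sup_{\|t\|\le1}\E\langle t,S_j\rangle^2\le\frac{jH}{64\lambda}
\qquad\text{for all }j\ge1 .
\end{equation}
Then $\E(Q(\zeta)-8H)_+\le CHe^{-\lambda}+K\lambda^4/(nH)$.
\end{lem}
\begin{proof}
For $s\ge1$ put $x=s\sqrt{2nH}$, $\lambda_s=\lambda s^{1/4}$ and
$y=x/(12\lambda_s)$. We claim that
\begin{equation}\label{tail}
P(\|S_n\|>2x)\le4e^{-\lambda_s}+Kn/y^4 .
\end{equation}
Let $\bar\eta=\E\eta(\eps)$. If $y<2\bar\eta$, the claim is trivial for
$K\ge(2\bar\eta)^4$. Otherwise let $q=\lfloor y/(2\bar\eta)\rfloor\ge y/(4\bar\eta)$.
Cut $\{1,\dots,n\}$ into consecutive blocks of length $q$, the last possibly
shorter.

Consider the $p$ blocks of one parity; note that $p-1\le n/q$. By the definition
of $\beta_q$, making the last of them independent of the earlier ones changes
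their joint law by at most $\beta_q$ in $d_{TV}$. Taking a product with a fixed law
does not increase $d_{TV}$. By induction, their joint law, errors included, is
therefore within
\[
(p-1)\beta_q\le Bn/q^4\le Kn/y^4
\]
of the product of its marginals. Under this product law, \eqref{hyp} and
stationarity show that the block sums satisfy the hypotheses of Lemma~\ref{l:ind}
with $x$ and $\lambda_s$.

For a block of length $j\le q$ we have $j\bar\eta\le y/2$ and $j\le y$. Hence
\[
P(\|S_j\|>y)\le P\Big(\sum_{i\le j}\{\eta(\eps_i)-\bar\eta\}>y/2\Big)
\le Kj^3/y^6\le Kj/y^4 .
\]
The middle step is Markov's inequality for the sixth power, in whose expansion
only terms with at most three distinct indices have non-zero mean. These bounds
add up to at most $Kn/y^4$. If $\|S_n\|>2x$, the sum over one of the two parities
has norm above $x$. This proves \eqref{tail}.

Now $\lambda_s\ge\lambda+s^{1/4}-1$ and $n/y^4=C\lambda^4/(nH^2s^3)$. Therefore
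\[
\E(Q(\zeta)-8H)_+=\int_1^\infty16Hs\,P(Q(\zeta)>8Hs^2)\,ds
\le CHe^{-\lambda}+\frac{K\lambda^4}{nH}.\qedhere
\]
\end{proof}

\begin{lem}\label{l:cov}
{\rm(i)} For every dominated $\zeta$ we have $\E\|S_j\|^2\le Kj$.

{\rm(ii)} There is an integer $k_0$ such that, for all $k\ge k_0$, the function
$\zeta_k^V$ satisfies \eqref{hyp} with
\[
H=H_k:=\tau^2\sigma_k^2\Lambda_k,\qquad \lambda=\lambda_k:=4\Lambda_k\log(k+2).
\]
\end{lem}
\begin{proof}
Put $C_l=\E\zeta_1\zeta_{1+l}^t$ and $\bar\zeta(z,w)=\E\zeta(\eps,z,w)$. The errors
are independent and $\bar\zeta$ is centred. Hence
\[
\frac1j\E S_jS_j^t=C_0+\sum_{l=1}^{j-1}\Big(1-\frac lj\Big)(C_l+C_l^t),\qquad
C_l=\int\bar\zeta(z,w)\,\bar\zeta(z',w')^t\,d\nu_l\quad(l\ge1).
\]
Since $\tr C_0\le K$ and $|\tr C_l|\le2\bar\eta^2\beta_l$, we get (i).

For (ii) let $\zeta=\zeta_k^V$, and consider first the trace. We have
\[
\tr C_0\le\tau^2\{\sigma^2+\E r_k^2\}
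\le\tau^2\{\sigma^2+2\E(\mu+f)^2+2\|f_k\|^2\}\le\tau^2(\sigma_k^2-\sigma^2).
\]
Also $\sum_{l\ge1}|\tr C_l|\le\Gamma_\infty^2\omega_k$, where
\begin{equation}\label{omega}
\omega_k=\sum_{l\ge1}\int\Big|\frac1k\sum_{j\le k}v_j(w)v_j(w')\Big|\,d|\nu_l| .
\end{equation}
The integrand is at most $\tau^2$, and its Lebesgue $L^2$-norm is $k^{-1/2}$. Each
integral therefore tends to zero, by absolute continuity of $\nu_l$, and is at
most $2\tau^2\beta_l$. So $\omega_k\to0$, and
$\E\|S_j\|^2\le j\tau^2\sigma_k^2\le jH_k$ once
$2\Gamma_\infty^2\omega_k\le\sigma^2$.

Next let $\|t\|\le1$ and $h=\langle t,\bar\zeta\rangle$. Then
$\|h\|_\infty\le\tau\Gamma_\infty$ and $\E h^2\le\Gamma_\infty^2/k$, so
$t^tC_0t\le(\sigma^2+\Gamma_\infty^2)/k$. The measure $|\nu_l|$ is at most the sum
of the two laws defining $\nu_l$. By the Cauchy--Schwarz inequality,
\[
|t^tC_lt|\le\|h\|_\infty\int|h(z,w)|\,d|\nu_l|
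\le\|h\|_\infty(2\beta_l)^{1/2}(2\E h^2)^{1/2}\le Kl^{-3/2}k^{-1/2}.
\]
Thus $\E\langle t,S_j\rangle^2/j\le Kk^{-1/2}$. For large $k$ this is below
$\sigma^2/(256\log(k+2))\le H_k/(64\lambda_k)$.
\end{proof}

If the densities of the $\nu_l$ have $L^2$-norm at most $\gamma$, then
$\omega_k\le\sum_l(2\tau^2\beta_l\wedge\gamma k^{-1/2})$. In that case $k_0$ depends
only on $\gamma$ and the parameters of $K$.

\begin{lem}\label{l:good}
Let $n\ge n_0$. On $\Omega$ we have $M^-\le\hM\le M^+$, and for all $k\le\hM$
\[
\ha_k\le n,\qquad\|T_k^{-1}\Xi_k\|_s\le2\rho_n,\qquad
\Big|\frac{\ha_k}{a_k}-1\Big|\vee
\Big|\frac{\hs_k^2\widehat\delta_k}{\sigma_k^2\delta_k}-1\Big|\le K\rho_n .
\]
\end{lem}
\begin{proof}
Let $s_k=a_k^{-1/2}$ and $\widehat s_k=\ha_k^{-1/2}$. These are the minima of
$\|T_kt\|$ and $\|\hT_kt\|$ over unit vectors $t$. Put $\theta_k=k/\sqrt{\alpha_n}$.
On $\Omega$, for all $k\le N$,
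\[
|\widehat s_k-s_k|\le\|\Xi_k\|_F\le\rho_n\theta_k,\qquad
\|V_k\|\le\rho_n\theta_k,\qquad|\hs_Y^2-\sigma_Y^2|\le\rho_n .
\]
The integers $M^-$, $\hM$ and $M^+$ are defined by the conditions
$s_k\ge2\theta_k$, $\widehat s_k\ge\theta_k$ and $s_k\ge\theta_k/2$, respectively.
As $\rho_n\le1/4$, each condition implies the next, so $M^-\le\hM\le M^+$. By the
choice of $n_0$, all three also hold for $k=1$.

For $k\le\hM$ it follows that $\ha_k\le\alpha_n\le n$, that
$\|T_k^{-1}\Xi_k\|_s\le2\rho_n$, and that $|s_k/\widehat s_k-1|\le\rho_n$. The last
bound controls $\ha_k/a_k$ and $\widehat\Delta_k/\Delta_k$. It also controls
$\widehat\Lambda_k/\Lambda_k$, because $\Lambda_k\ge1$ and
$|\widehat\Lambda_k-\Lambda_k|\le\max_{j\le k}|\log(\ha_j/a_j)|$. Finally,
\eqref{err} gives $\|\hf_k-f_k\|\le\rho_n$ for all $k\le\hM$. Hence
$|\hs_k^2-\sigma_k^2|\le K\rho_n$, while $\sigma_k^2\ge2\sigma^2$.
\end{proof}

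\section{Proof of Theorem \ref{t:dep}}\label{a:main}
We use Propositions \ref{p:R} and \ref{p:Theta}, which are proved directly
afterwards.

\begin{proof}[Proof of Theorem \ref{t:dep}]
For $m\le\hM$, either $\hf_m=0$ or $\ha_m\le n/m^2$. This follows from the
threshold if $m=1$, and from the definition of $\hM$ if $m\ge2$. By \eqref{err} we
therefore always have
\[
\|\hf_{\hm}-f\|^2\le2R+2\Gamma_\infty^2 .
\]
By Proposition~\ref{p:R}, the risk is at most $Kn\le Kn_0^2/n$ if $n<n_0$. If
$n\ge n_0$, the event $\Omega^c$, on which $R>1$, contributes at most $K/n$.

It remains to work on $\Omega$ with $n\ge n_0$. Enlarge $n_0$ so that the two
ratios in Lemma~\ref{l:good} lie in $[1/1.1,\,1.1]$. For $k\le\hM$ we then have
\[
30\tau^2\sigma_k^2\delta_k/n\le\hp_k\le12.1\,\kappa\,\sigma_k^2\delta_k/n ,
\]
and consequently
\begin{equation}\label{noise}
\|\hf_k-f_k\|^2\le1.1\,a_k\|V_k\|^2\le8.8\,\tau^2\sigma_k^2\delta_k/n+1.1\,\Theta
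\le\hp_k/3+1.1\,\Theta .
\end{equation}
Fix $m\le M^-$, so that $m\le\hM$. Contrasts and penalties are non-negative, and
$\hm$ minimises their sum. Hence
\begin{equation}\label{GL}
\|\hf_{\hm}-\hf_m\|^2\le\hU_{m\wedge\hm}+\hp_{m\vee\hm}
\le(\hU_m+\hp_m)+(\hU_{\hm}+\hp_{\hm})\le2(\hU_m+\hp_m).
\end{equation}
For $m\le k\le\hM$, split $\hf_k-\hf_m$ at $f_k$ and $f_m$, and use \eqref{noise}
and $\|f_k-f_m\|\le2b_m$. This gives $\hU_m\le\hp_m+6.6\,\Theta+12b_m^2$. Therefore
\[
\|\hf_{\hm}-f\|^2\le3\|\hf_{\hm}-\hf_m\|^2+3\|\hf_m-f_m\|^2+3b_m^2
\le13\,\hp_m+43\,\Theta+75\,b_m^2 .
\]
Since $13\,\hp_m\le158\,\kappa\,\sigma_m^2\delta_m/n$, Proposition~\ref{p:Theta}
gives the theorem with $\Sigma=K(n_0^2+k_0^2\Delta_{k_0})$.
\end{proof}

\begin{prop}\label{p:R}
We have $\E R\le Kn$ for all $n$, and $\E[R\,\mathbf 1_{\Omega^c}]\le K/n$ for
$n\ge n_0$.
\end{prop}
\begin{proof}
By \eqref{Q} and Lemma~\ref{l:cov}(i), $R$ is a maximum of $2N+1$ variables with
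mean at most $K$. This gives the first claim.

Enlarge $n_0$ so that, by Lemma~\ref{l:cov}(i), every dominated $\zeta$ satisfies
\eqref{hyp} with $H=\ell_n/64$ and $\lambda=2\log n$. Lemma~\ref{l:dev} yields
\[
\E(Q(\zeta)-\ell_n/8)_+\le K/(n\log n).
\]
Since $\|\Xi_k\|_F$ is non-decreasing in $k$, we may round $k$ up to a power of
two. With \eqref{Q} this gives
\[
\Big(R-\frac{\ell_n}2\Big)_+\le\Big(Q(\zeta^Y)-\frac{\ell_n}8\Big)_+
+\sum_{k\le N}\frac1k\Big(Q(\zeta_k^V)-\frac{\ell_n}8\Big)_+
+4\sum_{k=2^i<2N}\Big(Q(\zeta_k^\Xi)-\frac{\ell_n}8\Big)_+ .
\]
The weights add up to at most $C\log n$, and
$R\,\mathbf 1_{\Omega^c}\le2(R-\ell_n/2)_+$.
\end{proof}

\begin{prop}\label{p:Theta}
For $n\ge n_0$ we have $\E\Theta\le Kk_0^2\Delta_{k_0}/n+K/n$.
\end{prop}
\begin{proof}
By \eqref{Q}, $n\Theta\le\sum_{k\le M^+}ka_k(Q(\zeta_k^V)-8H_k)_+$. By
Lemma~\ref{l:cov}(i), the terms with $k<k_0$ have total mean at most
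$Kk_0^2\Delta_{k_0}$. For $k\ge k_0$, Lemmas \ref{l:dev} and \ref{l:cov}(ii),
together with $\sigma^2\le H_k\le K\Lambda_k$, bound the mean of the $k$th term by
\[
K\,ka_k\Lambda_ke^{-\lambda_k}+K\,ka_k\lambda_k^4/n .
\]
By definition $a_k\le(k+2)^{\Lambda_k}$ and $\Lambda_k\ge1$. Hence
\[
ka_k\Lambda_ke^{-\lambda_k}\le k\Lambda_k(k+2)^{-3\Lambda_k}\le k^{-2},
\]
which is summable. For $k\le M^+$ we have $k^2a_k\le4\alpha_n\le4n$, and so
$\lambda_k\le C(\log n)^2$. Thus
\[
\sum_{k\le M^+}ka_k\lambda_k^4/n\le C\alpha_n(\log n)^9/n\le C .\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{p:ex}}\label{a:ex}
In both examples the errors $\eps_i$ are standard normal and $v_j=u_j$. The density
of $(Z,W)$ is $\sum_{l,j}t_{lj}u_l(w)u_j(z)$, so that $T_m=(t_{lj})_{l,j\le m}$. The
conditional expectation operator will be block diagonal, compact and injective.
The sequence $a_m$ will be asymptotic to a multiple of a power of $m$. Then
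$(M^++1)^2\Delta_{M^++1}=O(\alpha_n)$, and \eqref{growth} holds.

Proposition~\ref{p:R} gives $P(\Omega)\to1$. On $\Omega$, for $n\ge n_0$ and
$k\le\hM$, equation \eqref{err} reads
$T_k^{-1}V_k=(I+T_k^{-1}\Xi_k)(\hf_k-f_k)$. By Lemma~\ref{l:good},
\begin{equation}\label{lin}
\|\hf_k-f_k\|\ge\tfrac12\|T_k^{-1}V_k\|,\qquad
\|\hf_k-f_k-T_k^{-1}V_k\|\le4\rho_n\|T_k^{-1}V_k\| .
\end{equation}
Put $G_j=n^{-1}\sum_iU_iv_j(W_i)$ and $J_M=\|T_M^{-1}G_{\ul M}\|^2$. The
Paley--Zygmund inequality gives
\begin{equation}\label{PZ}
P\big(J_M\ge\tfrac12\E J_M\big)\ge\frac{(\E J_M)^2}{4\,\E J_M^2}
\ge\frac{(\E J_M)^2}{4a_M^2M^2\max_{j\le M}\E G_j^4}.
\end{equation}

\begin{proof}[Proof of (a)]
Let $(u_j)$ be the Walsh basis, so $u_1=1$ and $|u_j|=1$. Let $(t_{lj})$ be block
diagonal with $t_{11}=1$. For $i\ge1$, its block on the indices $\{2i,2i+1\}$ is
\[
\frac1{5i^3}\begin{pmatrix}1&i\\0&i\end{pmatrix},
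\qquad\text{with inverse}\qquad
5i^3\begin{pmatrix}1&-1\\0&1/i\end{pmatrix}.
\]
The entries other than $t_{11}$ add up to less than $1$, so we obtain a bounded
density with uniform marginals. Take $\mu(z,w)=u_2(z)-u_2(w)/5$, which satisfies
$\E(\mu\mid W)=0$ and $\E(\mu\mid Z)\ne0$. Take $f=\sum_{i\ge1}i^{-2}u_{2i+1}$.

For odd $m$, $f_m$ is the orthogonal projection of $f$, while
$f_{2i}=f_{2i-1}+u_{2i}/i$. Thus Assumption~\ref{A3} holds and $b_m\le C/m$.
Moreover, $f_{m+1}-f_m$ has a coefficient of modulus at least $2/(m+1)$ for every
$m$. We have $a_m\sim50(m/2)^6$, and the bounded monotone sequences $\Lambda_m$ and
$\sigma_m^2$ converge. Hence $\sigma_m^2\delta_m\sim cm^7$ and
$M^-\asymp\alpha_n^{1/8}$, which gives $\mathcal R_n=O(n^{-2/9})$.

Fix a large $L$ and take odd integers $M\sim Ln^{1/9}$. Then $M\le M^-$ for large
$n$, and $M^7/n\sim L^9/M^2$. Let $E_n=\max_{k\le N}\|V_k-G_{\ul k}\|$. We have
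\[
\E E_n^2\le\sum_{k\le N}kb_k^2/n\le C(\log n)/n,\qquad \E G_j^4\le C/n^2 .
\]
Each row of $T_m^{-1}$, $m\le M$, has at most two non-zero entries, of size
$O(M^3)$. So, uniformly in $m\le M$, all coordinates of $T_m^{-1}V_m$ are at most
\[
CM^3\Big(\max_{j\le M}|G_j|+E_n\Big)=O_P(M^{13/4}n^{-1/2})=o_P(1/M).
\]
Also $\|T_m^{-1}V_m\|\le CM^3(\|G_{\ul M}\|+E_n)=O_P(1/M)$. By \eqref{lin}, all
coefficients of $\hf_m-f_m$, $m\le M$, are uniformly $o_P(1/M)$. Hence
$\min_{m<M}\|\hf_{m+1}-\hf_m\|^2\ge M^{-2}$ with probability tending to one.

On $\Omega$, Lemma~\ref{l:good} gives $n\hp_m=c\kappa m^7+o(M^7)$ uniformly in
$m\le M$. Therefore $\max_{m<M}(\hp_{m+1}-\hp_m)=o(M^{-2})$. By \eqref{printed},
$P(\tm\ge M)\to1$.

For $k\ge M$, $T_M$ is a diagonal block of $T_k$. On $\Omega\cap\{\tm\ge M\}$,
\eqref{lin} thus yields
\[
\|\hf_{\tm}-f\|\ge\tfrac12J_M^{1/2}-\tfrac12a_M^{1/2}E_n-b_M .
\]
Here $a_M^{1/2}E_n=o_P(1/M)$ and $b_M\le C/M$. Further,
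$\E J_M\ge\|T_M^{-1}\|_F^2/n\ge cM^7/n$. By \eqref{PZ}, $J_M\ge cL^9/M^2$ with
probability at least $c$. For all large $L$ it follows that
$\liminf_nn^{2/9}\,\E\|\hf_{\tm}-f\|^2\ge cL^7$. Let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of (b)]
Fix $L\ge2$. Let $u_{2i-1}$ and $u_{2i}$ be the $i$th Walsh function, moved to
$[0,1/L)$ and to $[1/L,1]$ respectively, and normalised. Assumption~\ref{A2} holds
with $\tau^2=L$. Let $(t_{lj})$ be diagonal with $t_{jj}=\lceil j/2\rceil^{-2}$.
Since $\sum_{i\ge2}i^{-2}<1$, this defines a bounded density with uniform
marginals, under which $Z$ and $W$ lie in the same interval. Take $f=0$ and
$\mu(z,w)=u_3(z)-u_3(w)/4$. Then $\E(\mu\mid W)=0$, $\E(\mu\mid Z)\ne0$ and
$\E\mu^2=15/16$.

We have $f_k=0$, $V_k=G_{\ul k}$, $\sigma_k^2\le4$ and $\mathcal R_n=1/n$. Also
$a_k=\lceil k/2\rceil^4$ and $M:=M^-\asymp M^+\asymp\alpha_n^{1/6}$, all
independently of $L$. The quantity $n\E G_j^2$ equals $1+15L/16$ for odd $j$ and
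$1$ for even $j$. For large $n$, $\max_j\E G_j^4\le CL^2/n^2$. By \eqref{PZ},
$J_M\ge cLM^5/n$ with probability at least $c$.

On $\Omega$, \eqref{lin} gives $\|\hf_{\hM}\|^2\ge J_M/4$. Inequality \eqref{GL}
holds for every $m\le\hM$ and every $\kappa$. With $m=\hM$, where the contrast
vanishes, it gives
\[
\|\hf_{\hm}-\hf_{\hM}\|^2\le2\hp_{\hM}\le C\kappa M^5/n .
\]
If $L/\kappa$ is large enough, we conclude that
$\E\|\hf_{\hm}\|^2\ge cLM^5/n$ for large $n$. Since $M\to\infty$, the claim
follows.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AJ} N. Asin and J. Johannes (2016). Adaptive non-parametric instrumental
regression in the presence of dependence. arXiv:1604.01992. Journal version (not
consulted): \emph{Annals of Economics and Statistics} 128, 5--66.
\bibitem{Bo} D. Bosq (1998). \emph{Nonparametric Statistics for Stochastic
Processes}. Springer.
\bibitem{BJ} C. Breunig and J. Johannes (2016). Adaptive estimation of functionals
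in nonparametric instrumental regression. \emph{Econometric Theory} 32, 612--654.
\bibitem{CR} X. Chen and M. Reiss (2011). On rate optimality for ill-posed inverse
problems in econometrics. \emph{Econometric Theory} 27, 497--521.
\bibitem{CJ} F. Comte and J. Johannes (2012). Adaptive functional linear
regression. \emph{Ann. Statist.} 40, 2765--2797.
\bibitem{EL} U. Einmahl and D. Li (2008). Characterization of LIL behavior in
Banach space. \emph{Trans. Amer. Math. Soc.} 360, 6677--6693.
\bibitem{FN} D. Kh. Fuk and S. V. Nagaev (1971). Probability inequalities for sums
of independent random variables. \emph{Theory Probab. Appl.} 16, 643--660.
\bibitem{GLe} A. Goldenshluger and O. Lepski (2011). Bandwidth selection in kernel
density estimation: oracle inequalities and adaptive minimax optimality.
\emph{Ann. Statist.} 39, 1608--1632.
\bibitem{HH} P. Hall and J. L. Horowitz (2005). Nonparametric methods for
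inference in the presence of instrumental variables. \emph{Ann. Statist.} 33,
2904--2929.
\bibitem{JS} J. Johannes and M. Schwarz (2010). Partially adaptive nonparametric
instrumental regression. arXiv:1003.3128.
\bibitem{NP} W. K. Newey and J. L. Powell (2003). Instrumental variable estimation
of nonparametric models. \emph{Econometrica} 71, 1565--1578.
\bibitem{Pi} I. Pinelis (1994). Optimum bounds for the distributions of
martingales in Banach spaces. \emph{Ann. Probab.} 22, 1679--1706.
\bibitem{RS} A. Rakhlin and K. Sridharan (2017). On equivalence of martingale tail
bounds and deterministic regret inequalities. \emph{Proceedings of the Conference
on Learning Theory}.
\bibitem{Ri} E. Rio (2017). \emph{Asymptotic Theory of Weakly Dependent Random
Processes}. Springer.
\bibitem{Yu} B. Yu (1994). Rates of convergence for empirical processes of
stationary mixing sequences. \emph{Ann. Probab.} 22, 94--116.
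\end{thebibliography}
\end{document}
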